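# Cosection localized and reduced DT4 classes are Euler classes on the cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savvas showed that the algebraic and differential-geometric constructions of cosection localized and reduced virtual classes of a projective $(-2)$-shifted symplectic derived scheme agree after inverting 2. We give a short proof. Each class is the Euler class of the real part of a single section on the Behrend–Fantechi cone. The proof does not use the Oh–Thomas comparison of square root and real Euler classes, which it recovers as a special case.

## 1. Introduction

### Previous results

An oriented projective $(-2)$-shifted symplectic derived scheme has two virtual classes. Borisov–Joyce [BJ] defined one in integral homology, and Oh–Thomas [OT1] defined one in Chow groups with $\mathbb Z[\frac12]$-coefficients. In [OT2], Oh and Thomas constructed global Kuranishi charts and proved that the two classes agree.

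Given a cosection, Kiem–Park [KP] and Bae–Kool–Park [BKP] defined localized and reduced algebraic cycles. Savvas [S1, S2] defined integral homology classes. The main theorem of [S2] (Theorems 5.4, 5.6 and 5.8) says that these agree too. I know of no other proof. The later papers [KP2], [KORT] and [Ka] treat related but different questions.

### What is new

We give a new proof of this theorem in all its cases, including the existence of the integral classes. Let $C\subset F$ be the Behrend–Fantechi cone, $\tau$ its tautological section, $t$ the vector dual to the cosection, and $N$ the reduced orthogonal bundle. Write $+$ for the real part. We show directly that both constructions yield

$$\text{localized class}=\pi_*\big(e(F^+,(\tau-t)^+)\cap[C]\big),\qquad \text{reduced class}=e(N^+,\tau^+)\cap[C].$$

On the differential-geometric side, the reason is that taking real parts is a proper map on isotropic vectors. On the algebraic side, it is one blow-up identity, applied twice. This removes four ingredients of the proof in [S2]:

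- the comparison of localized square root Euler classes with real Euler classes from [OT2];
- the extension of the cosection to the ambient manifold, subject to isotropy, orthogonality and independence conditions;
- square root Euler classes of non-holomorphic data, and their deformation invariance;
- cone reduction and reduced classes for d-manifolds.

Apart from the constructions needed to state the theorem, we use only standard properties of Euler classes and the algebraic cone reduction lemma of Kiem–Li.

Section 6 is not needed for the proof. It treats meromorphic cosections, and shows by example that two auxiliary statements of [S2] need extra hypotheses.

Several ideas are borrowed. Inequality (1) below underlies [BJ] and [OT2], and the first formula above is in [OT2] when $t=0$. Combining a section and a cosection into one isotropic section of $\Lambda\oplus\Lambda^\vee$ appears in [OT1], [KORT] and [KP2]. Splitting the real bundle on the Kiem–Park blow-up appears in [S2, Lemma 5.1].

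## 2. Definitions and statement

Homology is Borel–Moore homology, $\mathrm{cl}$ is the cycle class map, and Chow groups have coefficients in $\mathbb Z[\frac12]$. We write $Z(u)$ for the zero locus of a section $u$. Pullbacks of bundles and sections are left implicit.

### Euler classes

Let $V$ be an oriented real bundle of rank $m$ on a locally compact space $T$. Let $u$ be a continuous section whose zeros lie in a closed set $K$. Pulling back the Thom class gives $e(V,u)\in H^m_K(T)$, and hence a map

$$e(V,u)\cap-\;:\;H_j(T)\to H_{j-m}(K).$$

We use the following standard facts ([Iv, Ch. IX], [F, §§19.1–19.2]).

- **Homotopy.** The class is unchanged if $(V,u)$ is deformed with the zeros staying in $K$.
- **Products.** $e(V\oplus V',(u,u'))=e(V,u)\,e(V',u')$, and $e(V,-u)=(-1)^m e(V,u)$.
- **Projection formula.** $f_*(e(V,u)\cap\gamma)=e(V,u)\cap f_*\gamma$ for proper $f$.
- **Cycle classes.** The map $\mathrm{cl}$ commutes with proper pushforward and Chern classes. If a section $u$ of a line bundle $L$ cuts out a Cartier divisor $D$, then $\mathrm{cl}(D\cdot\alpha)=e(L,u)\cap\mathrm{cl}\,\alpha$ in $H_*(D)$.

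### Real forms

Let $F$ be an oriented complex orthogonal bundle, with pairing $v\cdot v'$ and $v^2=v\cdot v$. A *real form* is a real subbundle $F^+$, with $F=F^+\oplus iF^+$, on which the pairing is real and positive definite. Real forms exist and any two are homotopic, since $O(m,\mathbb C)/O(m)$ is contractible.

Write $v=v^++iv^-$ with $v^\pm\in F^+$. Then $\operatorname{Re}(v^2)=|v^+|^2-|v^-|^2$, so

$$v^2\in\mathbb R_{\ge0}\quad\Longrightarrow\quad |v|^2\le 2|v^+|^2. \tag{1}$$

In particular, a section $u$ with $u^2\ge0$ has the same zeros as $u^+$.

Let $L\subset F$ be an isotropic subbundle. Then $L\oplus\bar L$ is non-degenerate and invariant under conjugation. So is its orthogonal complement $M$, and $L^\perp=L\oplus M$. Thus $L^\perp/L\cong M$ inherits a real form. Identifying $L$ with its real part, we get

$$F^+\cong L\oplus(L^\perp/L)^+,\qquad (l+m)^+\mapsto(l,m^+)\quad(l\in L,\ m\in M). \tag{2}$$

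We use the standard orientation conventions [OT1, §§2–3], under which (2) preserves orientations. In particular, $F^+\cong\Lambda$ as oriented bundles if $\Lambda$ is a positive maximal isotropic subbundle.

### The setting

Let $X$ be a projective scheme over $\mathbb C$, which we may assume connected. Suppose it has an oriented symmetric obstruction theory of virtual dimension $n$ with isotropic cone. This includes the truncation of any oriented projective $(-2)$-shifted symplectic derived scheme [OT1, §4].

Concretely, the virtual tangent complex is

$$B\xrightarrow{\ d\ }F\cong F^\vee\xrightarrow{\ d^\vee\ }B^\vee,$$

where $F$ is an oriented orthogonal bundle, $b=\operatorname{rk}B$ and $n=2b-\operatorname{rk}F$. The complex $B\to F$ is dual to a perfect obstruction theory. Its Behrend–Fantechi cone $C\subset F$ has pure dimension $b$, and the tautological section $\tau$ of $F$ over $C$ satisfies $\tau^2=0$. We give $C$ its reduced structure but keep the multiplicities in $[C]$. Projections to $X$ are denoted by $\pi$.

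Let $\sigma$ be a cosection. As in [KP, §7] and [S2], the resolution is chosen so that $\sigma=t\cdot(-)$ for a section $t$ of $\ker d^\vee$. The degeneracy locus $X(\sigma)$ is the closed set where the sheaf map $\sigma:\ker d^\vee\to\mathcal O_X$ is not surjective.

The function $t^2$ takes a constant value. After scaling, either $t^2=0$ ($\sigma$ is *isotropic*) or $t^2=1$ ($\sigma$ is *non-degenerate*). In the second case $X(\sigma)=\emptyset$.

Reduced classes are defined in two cases.

- **(I)** The cosection is isotropic and $X(\sigma)=\emptyset$. Put $R=\mathbb Ct$, $N=t^\perp/\mathbb Ct$ and $k=2$.
- **(II)** There are $k\ge1$ cosections $t_1,\dots,t_k$ with invertible Gram matrix. After a constant change of basis they are orthonormal. Put $R=\mathbb Rt_1\oplus\dots\oplus\mathbb Rt_k$ and $N=\{t_1,\dots,t_k\}^\perp$.

In both cases $R$ is a trivial real bundle of rank $k$, and $r^2\ge0$ for all $r\in R$. By (1), $R$ maps isomorphically onto its real part $R^+\subset F^+$. Put $W=F^+/R^+$. We orient both $W$ and $N$ using the orientations of $F$ and $R$.

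### The algebraic classes

Let $G$ be an oriented orthogonal bundle of even rank on a quasi-projective scheme $T$, and let $\xi\in A_*(T)$.

There is a proper map $f:Q\to T$ such that $f^*G$ has a positive maximal isotropic subbundle $\Lambda$. For a certain class $\eta$ with $f_*\eta=\xi$, the Edidin–Graham class is defined by

$$\sqrt e(G)\,\xi=f_*(c_{\rm top}(\Lambda)\cap\eta). \tag{3}$$

See [EG] and [KP, §3.3].

Now let $u,t$ be sections of $G$ with $u^2=u\cdot t=t^2=0$. Let $\rho:\widetilde T\to T$ be the blow-up along $\iota:Z(u)\hookrightarrow T$, with exceptional divisor $D$. On $\widetilde T$, the section $u$ is the canonical section of an isotropic line subbundle $L=\mathcal O(D)\subset G$. The section $t$ lies in $L^\perp$ and induces an isotropic section $\tilde t$ of $\widetilde G=L^\perp/L$.

Write $\xi=\rho_*\alpha+\iota_*\beta$. Kiem and Park [KP, §§4, 6] define

$$\sqrt e(G,u)\,\xi=\rho_*\big(\sqrt e(\widetilde G)(D\cdot\alpha)\big)+\sqrt e(G)\,\beta, \tag{4}$$

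$$\sqrt e(G,u;t)\,\xi=\rho_*\big(\sqrt e(\widetilde G,\tilde t\,)(D\cdot\alpha)\big)+\sqrt e(G,t)\,\beta. \tag{5}$$

The class (4) lives on $Z(u)$ and is the Oh–Thomas class [KP, §5]. The class (5) lives on

$$S=\rho\big(D\cap Z(\tilde t\,)\big)\cup\big(Z(u)\cap Z(t)\big).$$

The cycles of [KP, §8] and [BKP, §4] are obtained by taking $T=C$:

$$[X]_{\rm loc}=\sqrt e(F,\tau;t)[C]\quad(\sigma\text{ isotropic}),\qquad [X]_{\rm red}=\sqrt e(N,\tau)[C].$$

Here $\tau$ also denotes the induced section of $N$. These cycles are zero by convention when the bundle has odd rank.

### The differential-geometric classes

These are defined using a global chart $(Y,E,s)$ of Oh–Thomas [OT2], which has the following properties.

- **(a)** $Y$ is an oriented $2b$-manifold, $E$ is a smooth oriented orthogonal bundle on $Y$, and $s$ is an isotropic section with $Z(s)=X$ and $E|_X=F$.
- **(b)** Near each point of $X$, in suitable complex coordinates and frames, $s=s_0+O(|s_0|^2)$. Here $s_0$ is a holomorphic section cutting out $X$, whose normal cone in $F$ is $C$.

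As in [S2], we fix such a chart and a real form $E^+$. The d-manifold $\mathcal X$ is $(Y,E^+,s^+)$.

We recall Siebert's cone [Si, §3]. For a continuous section $u$ of a vector bundle $V$ on $Y$ and a large even integer $\ell$, put

$$\Gamma(u)=\{(u(y)/|z|,\,z):y\in Y,\ 0\ne z\in\mathbb R^\ell\}\subset V\times\mathbb R^\ell .$$

The fundamental class of $\Gamma(u)$ extends uniquely to the closure $\overline\Gamma(u)$. The cone $C(u)$ is the fibre of $\overline\Gamma(u)$ at $z=0$, and

$$[C(u)]=e(\mathbb R^\ell,z)\cap[\overline\Gamma(u)]\in H_{2b}(C(u)).$$

The construction is local on $Y$. For holomorphic $u$ it gives the usual normal cone and its fundamental cycle [Si, Proposition 3.5].

Let $w$ be the tautological section of $F^+$ over $C(s^+)\subset F^+$. Define

$$
\begin{aligned}
[\mathcal X]^{\rm vir}&=e(F^+,w)\cap[C(s^+)],\\
[\mathcal X]_{\rm loc}&=\pi_*\big(e(F^+,w-t^+)\cap[C(s^+)]\big),\\
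[\mathcal X]_{\rm red}&=e(W,\,w\bmod R^+)\cap[C(s^+)].
\end{aligned}
\tag{6}
$$

The first is the virtual class of $\mathcal X$, which is the Borisov–Joyce class [OT2]. The second is Savvas's localized class: the intersection of $[C(s^+)]$ with the graph of $t^+$ [S2, §5.2].

The third is his reduced class. The bundle $W\cong(R^+)^\perp$ is the kernel of his cosection $\sigma^+$, and our formula is his $0_W^![C(s^+)]$ whenever $C(s^+)$ lies in this kernel. The remark in §5 shows that it also agrees with his other definition, by a reduced d-manifold.

### Statement

**Theorem.**

1. *Formula (6) defines a class $[\mathcal X]_{\rm loc}\in H_n(X(\sigma);\mathbb Z)$ whose pushforward to $X$ is $[\mathcal X]^{\rm vir}$. In particular $[\mathcal X]^{\rm vir}=0$ in cases (I) and (II). If $\sigma$ is isotropic, then*
$$\mathrm{cl}\,[X]_{\rm loc}=[\mathcal X]_{\rm loc}\quad\text{in }H_n(X(\sigma);\mathbb Z[\tfrac12]).$$

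2. *In cases (I) and (II), formula (6) defines a class $[\mathcal X]_{\rm red}\in H_{n+k}(X;\mathbb Z)$, and*
$$\mathrm{cl}\,[X]_{\rm red}=[\mathcal X]_{\rm red}\quad\text{in }H_{n+k}(X;\mathbb Z[\tfrac12]).$$

3. *These integral classes do not depend on the real form. Those of odd degree are killed by $2$.*

## 3. Square root Euler classes are Euler classes

We use the notation of (3)–(5) and fix a real form $G^+$.

**Proposition 1.** *Let $K\subset T$ be closed in the analytic topology. Suppose that $K$ contains $S$ and contains $Z(u-\lambda t)$ for all $0<\lambda\le1$. Then*

$$\mathrm{cl}\big(\sqrt e(G,u)\,\xi\big)=e(G^+,u^+)\cap\mathrm{cl}\,\xi\quad\text{in }H_*(Z(u);\mathbb Z[\tfrac12]), \tag{7}$$

$$\mathrm{cl}\big(\sqrt e(G,u;t)\,\xi\big)=e(G^+,(u-t)^+)\cap\mathrm{cl}\,\xi\quad\text{in }H_*(K;\mathbb Z[\tfrac12]). \tag{8}$$

*Proof.* We omit $\mathrm{cl}$. The section $u-t$ is isotropic, so by (1) the zeros of $(u-t)^+$ lie in $K$. We claim that, in $H_*(K)$,

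$$e(G^+,(u-t)^+)\cap(\rho_*\alpha+\iota_*\beta)=\rho_*\big(e(\widetilde G^+,\tilde t^{\,+})\cap(D\cdot\alpha)\big)+e(G^+,t^+)\cap\beta. \tag{9}$$

By the projection formula, we may compute the two terms on $Z(u)$ and on $\widetilde T$.

On $Z(u)$ the section is $-t^+$. The rank is even, so this gives the term in $\beta$.

On $\widetilde T$, (2) gives $G^+\cong L\oplus\widetilde G^+$ and $(u-t)^+=(u-a,\,-\tilde t^{\,+})$, where $a$ is the $L$-component of $t$. Consider the homotopy

$$(u-\lambda a,\ -\tilde t^{\,+}),\qquad 0\le\lambda\le1 .$$

At a zero, $\tilde t=0$ by (1). Hence $t=a$ and $u=\lambda t$ there. If $\lambda>0$, the zero lies over $Z(u-\lambda t)$. If $\lambda=0$, it lies in $D\cap Z(\tilde t\,)$, and so over $S$. Thus all zeros lie in $\rho^{-1}(K)$, and with these supports

$$e(G^+,(u-t)^+)=e(L,u)\,e(\widetilde G^+,\tilde t^{\,+}).$$

Since $e(L,u)\cap\alpha=D\cdot\alpha$, this proves (9).

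In (3) we have $\Lambda\cong f^*G^+$, so the projection formula gives $\sqrt e(G)\,\xi=e(G^+)\cap\xi$, for every $G$ and $\xi$. Therefore, for $t=0$ and $K=Z(u)$, the right side of (9) is (4). This proves (7).

Now apply (7) to $(\widetilde G,\tilde t\,)$ on $D$ and to $(G,t)$ on $Z(u)$. It shows that, for general $t$, the right side of (9) is (5). This proves (8). ∎

## 4. Two facts about the cone

**Lemma 2.** *The map $p(v)=v^+$ is a proper surjection $C\to C(s^+)$, and $p_*[C]=[C(s^+)]$.*

*Proof.* We first show that $C(s)=C$ and $[C(s)]=[C]$ (compare [OT2, Theorem 3]). Both claims are local on $X$, because a class in $H_{2b}(C)$ is determined by its multiplicities along the components of $C$.

With $s_0$ as in (b) and any Hermitian metric, consider the bundle map

$$v\longmapsto v+\frac{\langle v,s_0\rangle}{|s_0|^2}\,(s-s_0).$$

It extends continuously by the identity over $X$, so it is an automorphism near $X$. It takes $\Gamma(s_0)$ to $\Gamma(s)$ and fixes $E|_X$ pointwise. Thus $s$ and $s_0$ have the same cone and the same cone class, namely $C$ and $[C]$.

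By (1), the map $p:E\to E^+$ is proper on the closed set of isotropic vectors. Since $s$ is isotropic, $p\times\mathrm{id}$ is proper on $\overline\Gamma(s)$. It maps $\Gamma(s)$ homeomorphically onto $\Gamma(s^+)$, so it maps $\overline\Gamma(s)$ onto $\overline\Gamma(s^+)$. By uniqueness of the extension, it sends $[\overline\Gamma(s)]$ to $[\overline\Gamma(s^+)]$. Take the fibre at $z=0$ and apply the projection formula. ∎

The second fact is due to Kiem–Park. It follows from the cone reduction lemma [KL, Proposition 4.3]: over any Zariski open subset of $X$, a homomorphism $\phi:F\to\mathcal O$ with $\phi\circ d=0$ vanishes at every point of $C$.

**Lemma 3.** *We have $t\cdot\tau=0$ on $C$. If $t(x)\in C$, then $x\in X(\sigma)$.*

*Proof.* By cone reduction, every local section $a$ of $\ker d^\vee$ is orthogonal to $C$. Taking $a=t$ gives the first claim. If $x\notin X(\sigma)$, there is such an $a$ with $a\cdot t=1$ near $x$. Hence $t(x)\notin C$. ∎

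## 5. Proof of the theorem

**Step 1: the integral localized class.** Put

$$K=\{\lambda\,t(x):\ t(x)\in C,\ 0\le\lambda\le1\}.$$

This is a compact subset of $C$, and it lies over $X(\sigma)$ by Lemma 3.

For real $\lambda$, Lemma 3 gives $(\tau-\lambda t)^2=\lambda^2t^2\ge0$. By (1), $(\tau-\lambda t)^+$ has the same zeros as $\tau-\lambda t$. These lie in $K$ for $0<\lambda\le1$, and they form the zero section $X$ for $\lambda=0$.

Since $p^*w=\tau^+$, Lemma 2 shows that the zero set of $w-t^+$ on $C(s^+)$ is compact and lies over $X(\sigma)$. So $[\mathcal X]_{\rm loc}$ is defined in $H_n(X(\sigma);\mathbb Z)$. The projection formula gives

$$[\mathcal X]_{\rm loc}=\pi_*\big(e(F^+,(\tau-t)^+)\cap[C]\big),\qquad [\mathcal X]^{\rm vir}=e(F^+,\tau^+)\cap[C]. \tag{10}$$

The homotopy $(\tau-\lambda t)^+$, $0\le\lambda\le1$, has its zeros in the compact set $K\cup X$. Hence the two classes in (10) agree in $H_n(X;\mathbb Z)$. In particular $[\mathcal X]^{\rm vir}=0$ if $X(\sigma)=\emptyset$. This applies in case (I), and in case (II) with $t=t_1$.

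**Step 2: the integral reduced class.** Let $v\in C$ and $r\in R$ lie over the same point, with $v^+=r^+$. By Lemma 3, $(v-r)^2=r^2\ge0$, so $v=r$ by (1). This forces $v=0$:

- in case (I), because $t(x)\notin C$ for every $x$;
- in case (II), because $v^2=0$ and $R$ is positive definite.

So the section $\tau^+\bmod R^+$ vanishes exactly on $X$. By Lemma 2, $[\mathcal X]_{\rm red}$ is defined in $H_{n+k}(X;\mathbb Z)$ and equals $e(W,\tau^+\bmod R^+)\cap[C]$.

The zero sets in this formula and in (10) do not depend on $F^+$. By homotopy invariance, neither do the classes.

In case (II) we may therefore take $F^+=R\oplus N^+$. In case (I), (2) with $L=R$ gives the same decomposition. Either way $W=N^+$, and $\tau^+\bmod R^+$ is the real part of the isotropic section $\tau$ of $N$. Thus

$$[\mathcal X]_{\rm red}=e(N^+,\tau^+)\cap[C]. \tag{11}$$

**Step 3: comparison in even degree.** The equality $\mathrm{cl}\,[X]_{\rm red}=[\mathcal X]_{\rm red}$ follows from (11) and (7).

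For isotropic $\sigma$, we apply (8) with $(T,G,u)=(C,F,\tau)$ and the set $K$ of Step 1. It only remains to check that $S\subset K$.

Over a point $x\in X$, the fibre of $L$ at any point of $D$ is a limit of lines in $C$, so it lies in $C$. If $x\in S$, then either $t(x)$ lies in such a line or $t(x)=0$. In both cases $t(x)\in C$, so $x=0\cdot t(x)\in K$.

Pushing (8) forward along $\pi:K\to X(\sigma)$ and using (10) gives $\mathrm{cl}\,[X]_{\rm loc}=[\mathcal X]_{\rm loc}$.

**Step 4: odd degree.** Let $u$ be an isotropic section of an oriented orthogonal bundle $G$ of odd rank. By (1), the sections $(e^{i\theta}u)^+$ all have the same zeros. Therefore

$$e(G^+,u^+)=e(G^+,-u^+)=-e(G^+,u^+).$$

Apply this to $(N,\tau)$, and to $(F,\tau-t)$ when $t$ is isotropic. When $t$ is non-degenerate, the localized class is already zero. By (10) and (11), the classes of odd degree are killed by 2. After inverting 2 they vanish, as do the algebraic cycles. ∎

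**Remark (the reduced d-manifold).** Extend $R^+$ to a subbundle of $E^+$ near $X$, with quotient $W$, and let $s_W$ be the image of $s^+$ in $W$. Savvas's other definition of the reduced class is the virtual class $e(W,s_W)\cap[Y]$ of $(Y,W,s_W)$. It agrees with (6), as follows.

Zeros of $s_W$ outside $X$ cannot accumulate on $X$. Otherwise a subsequence of the vectors $s^+/|s^+|$ would converge to a unit vector in $C(s^+)\cap R^+$, contradicting Step 2. So, after shrinking $Y$, the section $w\bmod R^+$ on $\overline\Gamma(s^+)$ vanishes exactly on $X\times\mathbb R^\ell$.

Capping its Euler class with $[\overline\Gamma(s^+)]$ gives a class on $X\times\mathbb R^\ell$, whose slices at all $z$ agree. The slice at $z=0$ is $[\mathcal X]_{\rm red}$, and the slice at a unit vector is $e(W,s_W)\cap[Y]$.

## 6. Complements

### Meromorphic cosections

The cycles of [KP, BKP] require a regular cosection, so no comparison arises for meromorphic ones. However, [S2, Theorem 4.2] also asserts that an integral localized class exists when $\sigma$ is defined and surjective only on an open set $U$, with $X(\sigma)=X\setminus U$.

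Step 1 proves this if $\sigma$ is isotropic, or if $\sigma^2$ has a nowhere zero continuous square root on $U$. To see this, represent $\sigma$ locally on $U$ by sections $t_j$ of $\ker d^\vee$. They differ by sections of $\operatorname{im}d$, which is orthogonal to $\ker d^\vee$. A partition of unity therefore glues them to a continuous section $t$ that satisfies Lemma 3 and $t^2=\sigma^2$.

In the non-degenerate case, divide $t$ by the square root. Then multiply $t$ by a positive function on $U$ that decays fast enough for the product to extend by zero to $X$. Step 1 now applies unchanged, since it uses only continuity of $t$, Lemma 3 and $t^2\ge0$.

The square root hypothesis cannot be dropped.

**Example 4.** Let $X=X_1\times X_2$, where $X_1$ is an elliptic curve and $X_2$ is an Enriques surface. Let $M_j$ be a non-trivial real line bundle on $X_j$, and put $a_j=w_1(M_j)$. Then $a_1^2=0$, and $a_2^2=c_1(K_{X_2})\bmod 2$ is non-zero.

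Let $F$ be the complexification of the flat oriented bundle $F^+=M_1\oplus M_2\oplus(M_1\otimes M_2)$. The total space of $F[-1]$ over $T^*[-2]X$ is an oriented $(-2)$-shifted symplectic derived scheme with chart $(X,F,0)$. Its virtual class is $e(F^+)\cap[X]$.

A non-zero rational section of $M_1\otimes\mathbb C$ gives a non-degenerate cosection on $U=U_1\times X_2$, where $U_1\subset X_1$ is the complement of its zeros and poles. But

$$w_3(F^+)=a_1a_2(a_1+a_2)=a_1a_2^2$$

is non-zero on $U$ by the Künneth formula. So the integral virtual class is not pushed forward from $X\setminus U$.

### Arbitrary d-manifolds

The first theorem in the introduction of [S2] asserts that a surjective cosection on any compact oriented d-manifold forces the virtual class to vanish. This statement, and the smooth cone reduction lemma that would imply it, need a further hypothesis.

**Example 5.** Use polar coordinates $(r,\theta)$ on $\mathbb R^2$. For $r>1$ put $h=1/(r-1)$, $\varphi=\theta-h$ and

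$$s_1=e^{-h}\sin\varphi,\qquad s_2=e^{-2h}(\cos\varphi-2\sin\varphi).$$

Extended by zero, $s=(s_1,s_2)$ is a smooth map $\mathbb R^2\to\mathbb R^2$ whose zero set is the closed unit disc. For $r>1$,

$$ds_2=-2s_2\,d\theta-5s_1\,e^{-h}d\varphi .$$

Both $d\theta$ and $e^{-h}d\varphi$ extend from $\{r>1\}$ to smooth forms on $\mathbb R^2$. So $ds_2\equiv0$ modulo the ideal $(s_1,s_2)$, and the second coordinate defines a surjective cosection on the d-manifold $(\mathbb R^2,\mathbb R^2,s)$. Yet $s$ has winding number $-1$ on the circle $r=2$, so the virtual class is $-[\mathrm{pt}]\ne0$.

The proof in §§3–5 is unaffected, because it uses cone reduction only for the algebraic cone.
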